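\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ch}{char}
\newcommand{\ES}{{\rm ES}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fd}{\mathfrak{d}}
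\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[]{On the classification of\\ anticyclotomic Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sano constructed a module of `basic' Euler systems for a general $p$-adic representation and asked how large it is. We solve the corresponding problem for Euler systems of Heegner type. We consider conjugate-symplectic representations of any dimension, relative to any quadratic extension of number fields. Under mild hypotheses, the module of anticyclotomic Euler systems vanishes if the residual Selmer rank is even, and is free of rank one, with a basis made of Pfaffians, if it is odd. No large image hypothesis is needed. We deduce that every such system satisfies, integrally, one divisibility in Perrin-Riou's main conjecture.
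\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Some background}
Let $p$ be an odd prime. In \cite{BS} Burns and Sano used determinants of Galois cohomology to construct a cyclic module of `basic' Euler systems for a general $p$-adic representation, and they asked how many Euler systems are basic \cite[Remark 1.6]{BS}. A basic system automatically bounds Selmer groups, so this question contains the Euler system method itself.

Much is now known for systems defined over the full abelian tower of the base field. Building on work of Bullach and Burns \cite{BB}, Sakamoto and Kurihara \cite{SK} show that the Euler systems of the natural rank form a free module of rank one, under hypotheses that include a large Galois image. Xu \cite{Xu}, following \cite{OA} and work of Fan and Wan, proves the $\mu$-part of the cyclotomic Euler system bound without a large image hypothesis.

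These results do not reach the second main family of Euler systems, which includes Heegner points and special cycles on unitary Shimura varieties \cite{GS,Di}. Such systems exist only over ring class fields, and there the Selmer complexes are self-dual and have Euler characteristic zero. The determinant therefore sees the square of a class rather than the class itself (compare \cite{KS,CS} for Heegner points). Selmer groups have been bounded in this setting by Kolyvagin and Howard \cite{Ho} in dimension two, and by Jetchev, Nekov\'a\v r and Skinner in general under a large image hypothesis (their unpublished work is summarized in \cite[\S8]{ACR}). To our knowledge, however, it was not known for a general representation when such systems exist or how many there are. We answer both questions.

\subsection{The classification}
Let $K/F$ be any quadratic extension of number fields. Let $R$ be a complete local Cohen--Macaulay ring without $p$-torsion whose residue field $k$ is finite of characteristic $p$. Let $T$ be a conjugate-symplectic representation of $G_K$ over $R$, and set $\overline T:=T\otimes_Rk$.

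We fix self-dual local conditions at the bad places (Hypothesis \ref{hyp local}). They define Selmer groups $\Sel(T)$ and $\Sel(\overline T)$, and the Pontryagin dual $X(T)$ of the discrete Selmer group. Let $\cK/K$ be the maximal anticyclotomic pro-$p$ extension that ramifies only at good primes split in $K/F$, and set $\Lambda:=R[[\Gal(\cK/K)]]$. The Euler systems for $(T,\cK)$ form a $\Lambda$-module $\ES(T)$ (Definition \ref{def ES}). We write $c_K\in\Sel(T)$ for the corestriction to $K$ of the bottom class of a system $c$, and $I(c)$ for the smallest ideal $I$ of $R$ such that $c_K$ vanishes in $H^1(K,T/IT)$.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp local} and \ref{hyp global}.
\begin{itemize}
\item[(i)] If $\dim_k\Sel(\overline T)$ is even, then $\ES(T)=0$.
\item[(ii)] If $\dim_k\Sel(\overline T)$ is odd, then $\ES(T)$ is a free $\Lambda$-module of rank one. Any basic system $b$, in the sense of Definition \ref{def basic}, is a basis, and
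\[I(b)^2={\rm Fitt}^1_R(X(T)).\]
\item[(iii)] If $R$ is Gorenstein, then there is no non-zero Euler system for $(T,\cK)$ of any rank $r\geq2$.
\end{itemize}
\end{theorem}

Hypothesis \ref{hyp global} asks that $\overline T$ be absolutely irreducible and non-trivial, and that certain Galois elements have no fixed vector in $T$. It does not ask for an element $\tau$ with $T/(\tau-1)T\simeq R$. The conditions on fixed vectors are automatic in Iwasawa theory, as the last sentence of the next result records.

\begin{corollary}\label{cor IMC}
Assume the hypotheses of Theorem \ref{main} and that $R$ is regular. Let $c\in\ES(T)$ satisfy $c_K\neq0$. Then $\Sel(T)$ and $X(T)$ have rank one, and
\[\ch_R(X(T)_{\rm tor})\quad\text{divides}\quad\ch_R(\Sel(T)/Rc_K)^2 .\]
Equality holds if and only if $c$ is a basis of $\ES(T)$.

Let $K/F$ be a CM extension, $\Gamma$ the Galois group of its anticyclotomic $\ZZ_p^{[F:\QQ]}$-extension and $O$ the valuation ring of a finite extension of $\QQ_p$. Then the above applies to $R=O[[\Gamma]]$ and $T=T_0\otimes_OR$ for every conjugate-symplectic $T_0$ over $O$ that satisfies Hypothesis \ref{hyp local} and has non-trivial absolutely irreducible reduction.
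\end{corollary}

For Heegner points the equality is Perrin-Riou's main conjecture \cite{PR}. Under our hypotheses that conjecture is therefore equivalent to the assertion that every anticyclotomic Euler system is a multiple of the Heegner system.

\begin{corollary}\label{cor more}
Assume the hypotheses of Theorem \ref{main}.
\begin{itemize}
\item[(i)] Let $R'$ be a quotient of $R$ such that $R'$ and $T\otimes_RR'$ satisfy the same hypotheses. Then every Euler system for $T\otimes_RR'$ lifts to an Euler system for $T$.
\item[(ii)] Let $R$ be a discrete valuation ring and $e$ the rank of $\Sel(T)$. Then each class $c_\fn$ of each $c\in\ES(T)$ vanishes in $H^1(K,T\otimes_RR[\cG_\fn]/I_\fn^{\lfloor e/2\rfloor})$, where $I_\fn$ is the augmentation ideal.
\end{itemize}
\end{corollary}

Claim (ii) is an analogue, in any dimension, of the order of vanishing that Darmon \cite{Da} conjectured for Heegner points (on which see also \cite{CS}).

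\begin{remark}
We represent each Selmer complex by an alternating matrix, an idea close to the organizing modules of Mazur and Rubin \cite{MRorg}. The basic system consists of the vectors of Pfaffians of these matrices. We then add tamely ramified variables until the matrix is generic. As Buchsbaum and Eisenbud \cite{BE} showed, the kernel of a generic alternating matrix is generated by its vector of Pfaffians.

Limits of Euler systems along ultrafilters were used by Sweeting \cite{Sw}. Varying a Bockstein map by multiplying a Frobenius element by commutators is the device of \cite[\S4]{Xu}, where it is credited to \cite{OA} and to Fan and Wan. There the cyclotomic variable separates a representation from its dual. Here self-duality persists in every available direction and there need be no $\ZZ_p$-extension at all.
\end{remark}

\begin{remark}
We do not relate the basic system to $L$-values or to cycles, and we do not prove the equality in Corollary \ref{cor IMC} for any geometric system. We use only norm relations at split primes. On the other hand, Theorem \ref{main} gives non-zero Euler systems where no cycles are known, for example over ring class fields of real quadratic fields.
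\end{remark}

\subsection{Some general notation}
We write $\eta$ for the quadratic character of $K/F$. For each finite place $v$ of $F$ we fix a decomposition group $G_v\subset G_F$, and we write $I_v$ for the intersection of its inertia group with $G_K$. Archimedean places can be ignored because $p$ is odd. We fix a basis of $\ZZ_p(1)$. A bar denotes reduction modulo the maximal ideal, and $C(G,-)$ denotes continuous cochains. A complex of finite free modules over a local ring is \emph{minimal} if its reduction has zero differential.

We fix $\rho\in G_K$ with $w:=1-\chi_{\rm cyc}(\rho)\neq0$. For a pro-$p$ element $g$ of $G_{K(\mu_{p^\infty})}$ we set
\[g^\natural:=\rho g\rho^{-1}g^{-\chi_{\rm cyc}(\rho)} .\]
This element fixes every $p$-power root of every element of $K^\times$, and its image in $G_K^{\rm ab}$ is $g^w$.

\section{Anticyclotomic Euler systems}

In this section we define the systems to be classified and construct the basic ones.

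\subsection{The definition}
Let $T$ be a free $R$-module of finite rank $d$ with a continuous, finitely ramified action of $G_K$. Let $W=T\oplus T^c$ be the induced representation of $G_F$. We assume that $T$ is \emph{conjugate-symplectic}. This means that we are given a perfect, alternating, $G_F$-equivariant pairing
\[\langle\ ,\ \rangle:W\times W\to R(1)\]
for which $T$ and $T^c$ are isotropic. In particular $T^c\simeq T^*(1)$. Let $J$ be the endomorphism of $W$ that is $1$ on $T$ and $-1$ on $T^c$, so that $gJ=\eta(g)Jg$.

Let $S$ be a finite set of finite places of $F$ that contains those above $p$ and those ramified in $K$ or $W$.

\begin{hypothesis}\label{hyp local}
At each $v\in S$ we are in one of the following two cases.
\begin{itemize}
\item[(a)] $v\nmid p$ and the module of coinvariants $W_{I_v}$ is free over $R$. We then set $W_v^+:=W^{I_v}$ and $\Gamma_v:=G_v/I_v$.
\item[(b)] We are given a direct summand $W^+_v$ of $W$ that is stable under $G_v$ and $J$, is its own orthogonal complement, and satisfies $H^0(G_v,\overline W/\overline W{}_v^+)=0$. We then set $\Gamma_v:=G_v$.
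\end{itemize}
\end{hypothesis}

Case (a) is the unramified condition with trivial Tamagawa factor. By self-duality it implies that $(W\otimes N)^{I_v}=W^{I_v}\otimes N$ for all $R$-modules $N$. Case (b) is a non-anomalous Greenberg condition. Places outside $S$ satisfy (a).

Let $\cP$ be the set of primes of $F$ outside $S$ that split in $K$, and $\cN$ the set of finite subsets of $\cP$. For $\fn\in\cN$ let $K[\fn]$ be the maximal abelian $p$-extension of $K$ that is unramified outside $\fn$, is Galois over $F$, and is such that $\Gal(K/F)$ acts by inversion on $\cG_\fn:=\Gal(K[\fn]/K)$. Then $\cK=\bigcup_\fn K[\fn]$ and $\Lambda=\varprojlim R[\cG_\fn]$.

Let $\psi:G_K\to\Gal(\cK/K)$ be the inverse of the natural projection. Fix $g_0\in G_F\setminus G_K$ and set $\psi(gg_0):=\psi(g)$. Then $\psi(gh)=\psi(g)\psi(h)^{\eta(g)}$ on $G_F$. For a $\Lambda$-module $N$ we let $g\in G_F$ act on $W_N:=W\otimes_RN$ by $\psi(g)^Jg$. This action respects the pairing, and Shapiro's lemma gives $H^1(F,W_{R[\cG_\fn]})=H^1(K[\fn],T)$.

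For $\ell\in\cP$ fix a Frobenius element ${\rm Fr}_\ell\in G_\ell$ and a pro-$p$ element $\iota_\ell\in I_\ell$ that generates the maximal pro-$p$ quotient of $I_\ell$. Define elements of $\Lambda$ by
\[\sigma_\ell:=\psi(\iota_\ell),\qquad E_\ell:=\det(1-{\rm Fr}_\ell^{-1}\mid T^c_\Lambda),\qquad E'_\ell:=\det(1-{\rm Fr}_\ell^{-1}\mid T^c_\Lambda(-1)).\]
For $\ell\in\fn$ one has $\cG_\fn/\langle\sigma_\ell\rangle=\cG_{\fn\setminus\{\ell\}}$. For $\ell\notin\fn$ the image of $E_\ell$ in $R[\cG_\fn]$ is the usual Euler factor of $T^*(1)$ at a prime of $K$ above $\ell$. Choosing the other prime interchanges $E_\ell$ and $E_\ell'$ up to units.

For an $R[\cG_\fn]$-module $N$ let $H_\fn(N)\subset H^1(F,W_N)$ consist of the classes whose restriction to each $v\notin\fn$ comes from $H^1(\Gamma_v,W_v^+\otimes N)$. We set
\[\Sel(T):=H_\emptyset(R),\qquad\Sel(\overline T):=H_\emptyset(k),\qquad X(T):=H_\emptyset(R^\vee)^\vee,\]
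where $\vee$ denotes the Pontryagin dual.

\begin{definition}\label{def ES}
An \emph{Euler system} for $(T,\cK)$ is a family of classes $c_\fn\in H_\fn(R[\cG_\fn])$, for $\fn\in\cN$, such that for each $\ell\in\cP\setminus\fn$ the image of $c_{\fn\cup\{\ell\}}$ in $H^1(F,W_{R[\cG_\fn]})$ is $E_\ell\, c_\fn$. If $R$ is Gorenstein, Euler systems of rank $r$ are defined in the same way with $c_\fn\in\bigcap^r_{R[\cG_\fn]}H_\fn(R[\cG_\fn])$, as in \cite[Definition 2.3]{BS}.
\end{definition}

As usual, other normalizations of the Euler factors can be converted to this one \cite[\S9.6]{Ru}.

\begin{hypothesis}\label{hyp global}\
\begin{itemize}
\item[(i)] The representation $\overline T$ is absolutely irreducible and non-trivial.
\item[(ii)] There is an element $\gamma\in G_K$ that fixes $K[\emptyset](\mu_{p^\infty},(\mathcal O_K^\times)^{1/p^\infty})$ and for which $\gamma-1$ is injective on $T$.
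\item[(iii)] For all $\ell\in\cP$ and $i\geq0$ the map ${\rm Fr}_\ell^{p^i}-1$ is injective on $W$.
\end{itemize}
\end{hypothesis}

Condition (ii) says that $\delta:=\det(\gamma-1\mid T)$ is a non-zero-divisor of $R$. Condition (iii) is also used in \cite[Theorem 3.2.4]{MR}, and holds for pure representations. It implies that $E_\ell$ is a non-zero-divisor of $R[\cG_\fn]$ for $\ell\notin\fn$.

\emph{From now on we assume Hypotheses \ref{hyp local} and \ref{hyp global}.}

\subsection{Selmer complexes}
Fix $\fn\in\cN$ and a finite set $\Sigma\supset S\cup\fn$ of finite places. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$ and infinity. At $v\in\Sigma\setminus\fn$ we use the local condition $(W_v^+,\Gamma_v)$ above. At $\ell\in\fn$ we use $(W_\ell^+,\Gamma_\ell):=(T,G_\ell)$ instead. For a finitely generated $R[\cG_\fn]$-module $N$ let $C_\fn(N)$ be the complex
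\[{\rm Cone}\Big(C(G_\Sigma,W_N)\oplus\bigoplus_{v\in\Sigma}C(\Gamma_v,W_v^+\otimes N)\to\bigoplus_{v\in\Sigma}C(G_v,W_N)\Big)[-1].\]
Its elements are triples $\ba=(a,(a^+_v),(t_v))$, and
\[d\ba=(da,(da_v^+),(a|_{G_v}-a^+_v-dt_v)).\]
Let $C^+_\fn(N)$ be the complex defined with the condition $(W,G_\ell)$ at each $\ell\in\fn$. There is an exact triangle
\begin{equation}\label{triangle}
C_\fn(N)\to C_\fn^+(N)\to\bigoplus_{\ell\in\fn}C(G_\ell,T^c_N)\to .
\end{equation}

Let $B$ be a module-finite $R[\cG_\fn]$-algebra. For $\ba$ of degree $i$ and $\bb=(b,b^+,u)$ in $C_\fn(B)$ set
\begin{equation}\label{cup}
\ba\cup\bb:=(a\cup b,\ a^+\cup b^+,\ t\cup b+(-1)^ia^+\cup u).
\end{equation}
This lies in the Selmer complex of $B(1)$ whose local condition is $C(\Gamma_v,B(1))$ at places of type (a) outside $\fn$, and zero elsewhere. That complex is acyclic above degree three, and the sum of the local invariants identifies its third cohomology group with $B$. We obtain a morphism
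\begin{equation}\label{pairing}
C_\fn(B)\otimes^{\mathbb L}_BC_\fn(B)\to B[-3].
\end{equation}

We use the following standard facts from \cite{Ne}. For the last two see in particular Theorem 6.3.4 and \S\S6.5--6.7 and 7.6--7.8 there.
\begin{itemize}
\item The complexes $C_\fn(B)$ and $C^+_\fn(B)$ are perfect, commute with derived change of coefficients, and do not depend on $\Sigma$. The pairing (\ref{pairing}) is compatible with these operations and with morphisms of local conditions.
\item The product (\ref{cup}) is graded commutative up to homotopy. Since $\langle\ ,\ \rangle$ is alternating, (\ref{pairing}) is skew-symmetric.
\item (Poitou--Tate duality.) The pairings $H^i(C_\fn(k))\times H^{3-i}(C_\fn(k))\to k$ are perfect.
\end{itemize}

By Hypothesis \ref{hyp global}(i) we have $H^0(F,\overline W)=0$. So $C_\fn(k)$ is acyclic outside degrees one and two, and $C_\fn:=C_\fn(R[\cG_\fn])$ is a skew complex in the sense of Appendix \ref{appendix}. The minimal model of $C^+_\fn:=C_\fn^+(R[\cG_\fn])$ also lies in degrees one and two. Hypothesis \ref{hyp local} gives
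\[H^1(C^+_\fn(N))=H_\fn(N).\]
In particular $H_\fn(N)$ is a submodule of a finite direct sum of copies of $N$. Changing the local condition at one prime of $\cP$ changes the dimensions of the residual cohomology groups by a bounded amount. So the ranks of the minimal models are bounded in terms of $\#\fn$.

\subsection{Basic Euler systems}
Lemma \ref{pf invariant} attaches to $C_\fn$ a parity and a class $\pf(C_\fn)\in H^1(C_\fn)$. The class is well defined up to a unit, and is zero if the parity is even. The parity of $C_\emptyset$ is that of $\dim_k\Sel(\overline T)$.

\begin{definition}\label{def basic}
An Euler system $b$ is \emph{basic} if each $b_\fn$ is a unit multiple of the image of $\pf(C_\fn)$ in $H_\fn(R[\cG_\fn])$.
\end{definition}

\begin{theorem}\label{existence}
All the complexes $C_\fn$ have the same parity, and a basic Euler system exists.
\end{theorem}

\begin{proof}
Let $\ell\in\cP\setminus\fn$ and $B:=R[\cG_\fn]$. Let $C_-$ be defined like $C_\fn$ but with the condition $(T,G_\ell/I_\ell)$ at $\ell$. There are morphisms
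\begin{equation}\label{roof}
C_\fn\leftarrow C_-\to C_{\fn\cup\{\ell\}}(B),
\end{equation}
and the two pairings have the same pull-back to $C_-$.

The fibre $Y$ of the first morphism is represented by $1-{\rm Fr}_\ell^{-1}$ acting on $T^c_B$, in degrees one and two. The cone $Y'$ of the second is represented in the same way with $T_B(-1)$ in place of $T^c_B$. These two modules are dual to each other, so both determinants are unit multiples of $E_\ell$.

An element $t$ of $H^1(\overline Y)=H^0(G_\ell,\overline T{}^c)$ gives the cocycle $(0,0,t)$. By (\ref{cup}) its product with a $2$-cocycle $\ba$ of $C_{\fn\cup\{\ell\}}(k)$ is $\pm\inv_\ell(a_\ell^+\cup t)$. By local duality this gives a perfect pairing of $H^1(\overline Y)$ with $H^2(\overline Y{}')=H^2(G_\ell,\overline T)$.

So Lemma \ref{pf euler} applies. It shows that the parities agree, and that the images of $\pf(C_{\fn\cup\{\ell\}})$ and $E_\ell\pf(C_\fn)$ in $H^1(F,W_B)$ agree up to a unit.

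Now choose an exhausting chain $\fn_1\subset\fn_2\subset\cdots$ in $\cN$. Units lift along $R[\cG_{\fn_{i+1}}]\to R[\cG_{\fn_i}]$, so we can normalize the classes $b_{\fn_i}$ one after another to satisfy the norm relations along the chain. For $\fn\subset\fn_i$, the image of $b_{\fn_i}$ in $H_{\fn_i}(R[\cG_\fn])$ is $\prod_{\ell\in\fn_i\setminus\fn}E_\ell$ times a class $b_\fn$ of the required form. The Euler factors act injectively on this module. Hence $b_\fn$ is unique and independent of $i$, and the classes $b_\fn$ satisfy all the norm relations.
\end{proof}

We fix a basic system $b$. For each $\fn$ we also fix a minimal model of $C_\fn$, given by an alternating matrix $M_\fn$, such that $b_\fn$ is the image of $\pf(M_\fn)$.

\section{Limits of Selmer complexes}

In this section we show that auxiliary primes can be chosen to make the matrices $M_\fn$ generic (Proposition \ref{key}).

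\subsection{The definition}
Fix a non-principal ultrafilter on $\NN$. Limits, and the phrase `almost all $n$', refer to this ultrafilter.

\begin{definition}
A \emph{limit datum} $\cD$ consists of a complete local noetherian $R$-algebra $(B,\fm)$ with residue field $k$, a sequence of ordered sets $\fn_n\in\cN$ of fixed cardinality, and local $R$-algebra homomorphisms $\pi_n:R[\cG_{\fn_n}]\to B/\fm^n$. A \emph{prime of $\cD$} is the sequence $\ell=(\ell_n)$ of elements in a fixed position of $\fn_n$.
\end{definition}

Every sequence of elements of the rings $B/\fm^n$ has a limit in $B$. Thus a prime $\ell$ of $\cD$ gives elements $\sigma_\ell$, $E_\ell$ and $E_\ell'$ of $B$. Complexes of bounded rank, chain maps and homotopies are given by matrices, so they also have limits, as do exact triangles. Suppose that $e_n$ kills the cohomology of the $n$-th complex with all finite coefficients. Then $\lim e_n$ kills the cohomology of the limit modulo each $\fm^m$, and hence kills the cohomology of the limit.

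In this way we obtain an alternating matrix $M_\cD:=\lim\pi_n(M_{\fn_n})$ over $B$, the corresponding complex $C_\cD$, and a morphism $C_\cD\to C_\cD^+$. For a finitely generated $B$-module $N$ we set $H_\cD(N):=H^1(C^+_\cD\otimes_BN)$. This is a submodule of a finite direct sum of copies of $N$. It is also the inverse limit over $m$ of the ultraproducts of the groups $H_{\fn_n}(N/\fm^mN)$. So enlarging the sets $\fn_n$ gives an injection on these modules.

An Euler system $c$ gives an element $c_\cD:=\lim\pi_n(c_{\fn_n})$ of $H_\cD(B)$, and the norm relations pass to the limit. The element $b_\cD$ is the image of $\pf(M_\cD)$.

\begin{definition}
A prime ideal $\fp$ of $B$ is \emph{good} for $\cD$ if
\begin{itemize}
\item[(G1)] for every prime $\ell$ of $\cD$ one has $\sigma_\ell-1\notin\fp$ or $E_\ell E'_\ell\notin\fp$, and
\item[(G2)] for some prime $\ell$ of $\cD$ one has $\sigma_\ell^w-1\notin\fp$.
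\end{itemize}
\end{definition}

\begin{lemma}\label{local lemma}
For $\ell\in\fn$, the groups $H^i(G_\ell,T^c_N)$ are killed by $(\sigma_\ell-1)^2$ and by $E_\ell E'_\ell$. Hence $C_\cD\to C^+_\cD$ is a quasi-isomorphism at every good prime.
\end{lemma}

\begin{proof}
We have $H^0(I_\ell,T^c_N)=T^c\otimes N^{\sigma_\ell=1}$ and $H^1(I_\ell,T_N^c)=T^c(-1)\otimes N/(\sigma_\ell-1)$. Both are killed by $\sigma_\ell-1$. The kernel and cokernel of $1-{\rm Fr}_\ell^{-1}$ are killed by $E_\ell$ on the first group and by $E_\ell'$ on the second. Now use the Hochschild--Serre spectral sequence and (\ref{triangle}).
\end{proof}

\subsection{Computation of Bockstein maps}
Let $A$ be a finite $R[\cG_\fn]$-algebra killed by $p^n$. Let $\ba$ and $\bb$ be $1$-cocycles of $C_\fn(A)$, with first components $a$ and $b$. Since the local conditions are stable under $J$, formula (\ref{cup}) defines a cocycle
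\[(y,y^+,y'):=J\ba\cup\bb\]
with coefficients in $A(1)\otimes\eta$.

At every place $v$ the class of $y$ is either zero or inflated from a group of $p$-cohomological dimension one, and so it is zero. Restriction to $K$ and the Hasse principle for the Brauer group show that $y$ is a coboundary. After enlarging $\Sigma$, we can therefore fix a cochain $z$ on $G_\Sigma$ with
\begin{equation}\label{def z}
dz=Ja\cup b.
\end{equation}

Let $Q\subset\cP\setminus\Sigma$ be finite and set $\fn':=\fn\cup Q$. Suppose that $a|_{G_\ell}=dt_\ell$ and $b|_{G_\ell}=du_\ell$ for each $\ell\in Q$. Taking $a^+_\ell=b_\ell^+=0$ extends $\ba$ and $\bb$ to cocycles of $C_{\fn'}(A)$. Let $\alpha$ and $\beta$ be the corresponding vectors in the kernel of $M_{\fn'}$ over $A$.

\begin{lemma}\label{bockstein}
Fix $\ell\in Q$. Let $\chi:\cG_{\fn'}\to\ZZ/p^n$ be a homomorphism that is surjective on inertia at $\ell$ and trivial on the decomposition groups at all other places of $\Sigma\cup Q$. Let $M+\varepsilon M'$ be the image of $M_{\fn'}$ under the map
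\[R[\cG_{\fn'}]\to A[\varepsilon]/(\varepsilon^2),\qquad \tau\mapsto\tau(1+\varepsilon\chi(\tau)).\]
Then there is a unit $\nu\in\ZZ_p^\times$, depending only on $\chi$ and $\ell$, such that
\[\beta^{\rm t}M'\alpha=\nu\cdot\big(z({\rm Fr}_\ell)-\langle Jt_\ell,b({\rm Fr}_\ell)\rangle\big).\]
\end{lemma}

\begin{proof}
Write $\chi$ also for the cocycle $\chi\circ\psi$ on $G_F$, which has values in $(\ZZ/p^n)\otimes\eta$. The class $M'\alpha$ is the image of $\ba$ under the connecting map for $A[\varepsilon]/(\varepsilon^2)\to A$. It is represented by $(\chi\cup Ja,\chi\cup Ja^+,-\chi\cup Jt)$. Up to sign, $\beta^{\rm t}M'\alpha$ is therefore the invariant of $(\chi\cup y,\chi\cup y^+,-\chi\cup y')$. Adding the coboundary of $(\chi\cup z,0,0)$ turns this into
\[(0,\ \chi\cup y^+,\ \chi\cup(z-y')).\]

This cocycle is a sum of local terms. The term at $v$ is the product of $\chi|_{\Gamma_v}$ with the local cocycle $(y_v^+,y'_v-z)$. For $v\neq\ell$ the class of $\chi|_{\Gamma_v}$ is zero, so the term vanishes. At $\ell$ it is $\inv_\ell(\chi\cup f)$, where $f:=z-Jt_\ell\cup b$. Since $\chi$ is surjective on inertia, $F_\ell$ contains $\mu_{p^n}$. So $f$ is an unramified homomorphism, and local class field theory gives the formula.
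\end{proof}

The lemma and its proof are unchanged if $T$ is replaced by $T^c$ in the local condition at primes of $Q$. So the choice of a place above an auxiliary prime will not matter.

\subsection{The choice of auxiliary primes}

\begin{proposition}\label{key}
Let $\fp$ be good for $\cD$, and let $u=\sigma_\ell^w$ be as in {\rm (G2)}. One can add primes $q_0,\ldots,q_m$ to $\cD$ to obtain a limit datum $\cD'$ over $B':=B[[x_0,\ldots,x_m]]$ with the following properties.
\begin{itemize}
\item[(i)] One has $\pi'_n(\tau)=\pi_n(\tau)\prod_j(1+x_j)^{\chi_{j,n}(\tau)}$, where $\chi_{j,n}:\cG_{\{q_{j,n}\}}\to\ZZ/p^n$ is surjective on inertia.
\item[(ii)] Modulo $(x_0,\ldots,x_m)$, each $E_{q_j}$ and $E'_{q_j}$ is a unit multiple of $(u-1)^d$. In particular $\fp':=\fp B'+(x_0,\ldots,x_m)$ is good for $\cD'$.
\item[(iii)] The kernel of $M_{\cD'}$ over $B'_{\fp'}$ is generated by $\pf(M_{\cD'})$. Over the fraction field of $B'/\fp B'$ the matrix $M_{\cD'}$ has corank at most one.
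\end{itemize}
\end{proposition}

\begin{proof}
Set $A:=B/\fp$ and let $\kappa$ be its fraction field. Set $g_n:=\iota_{\ell_n}^\natural$ and $u_n:=\pi_n(\psi(g_n))$, so that $u=\lim u_n$. Let $L$ be the compositum of $\cK$, $K(\mu_{p^\infty})$ and the field cut out by $W$. Since $g_n$ acts trivially on $W$, it is central in $\Gal(L/K)$. On $W_{B/\fm^n}$ we have
\begin{equation}\label{scalar}
g_n-1=(u_n-1)\theta_n,
\end{equation}
where $\theta_n$ is the $G_K$-automorphism that is $1$ on $T$ and $-u_n^{-1}$ on $T^c$.

\emph{Step 1: independent cocycles.} Choose vectors $\alpha_1,\ldots,\alpha_r$ with entries in $A$ that form a basis of the kernel of $M_\cD$ over $\kappa$. Let $m(n)<n$ be maximal with $\pi_n(M_{\fn_n})\equiv M_\cD$ modulo $\fm^{m(n)}$, and set $A_n:=A/\fm^{m(n)}A$. Then $m(n)$ tends to infinity along the ultrafilter, and $\alpha_i$ defines a class in $H^1(C_{\fn_n}(A_n))$. Let $\ba_{i,n}$ be $u_n-1$ times a cocycle in this class, and let $a_{i,n}$ be its first component.

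Taking limits gives an action of the product group $G_F^\NN$ on $W\otimes_R\kappa$, together with cocycles $a_i(\tau):=\lim a_{i,n}(\tau_n)$. We claim that the restrictions of $a_1,\ldots,a_r$ to $G_L^\NN$ are linearly independent over $\kappa$.

Suppose that $\sum\lambda_ia_i$ vanishes on $G_L^\NN$, with $\lambda_i\in A$, and fix an integer $\mu$. For almost all $n$ the cocycle $a:=\sum\lambda_ia_{i,n}$ vanishes on $G_L$ modulo $\fm^\mu$. Since $g_n$ is central, we then have $(g_n-1)a(\tau)=(\tau-1)a(g_n)$ for all $\tau\in G_K$. By (\ref{scalar}), the class of $(u_n-1)a$ vanishes over $K$, and hence over $F$.

By (\ref{triangle}) and Lemma \ref{local lemma}, there is an element $e\in B\setminus\fp$, independent of $\mu$, that kills the kernel of
\[H^1(C_{\fn_n}(A/\fm^\mu))\to H^1(F,W_{A/\fm^\mu})\]
for almost all $n$. So $e(u-1)^2\sum\lambda_i\alpha_i$ vanishes modulo $\fm^\mu$ for every $\mu$. Thus all $\lambda_i$ are zero, as claimed.

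\emph{Step 2: commutators.} By Hypothesis \ref{hyp global}(i) and Nakayama's lemma, the map $R[G_K]\to{\rm End}_R(T)$ is surjective, and likewise for $T^c$. So $T\otimes\kappa$ and $T^c\otimes\kappa$ are absolutely irreducible under $G_K^\NN$. They are not isomorphic, since $(g_n)$ acts on them by the distinct scalars $u$ and $u^{-1}$. It follows that $W\otimes\kappa$ is absolutely irreducible under $G_F^\NN$.

The map $(a_1,\ldots,a_r):G_L^\NN\to(W\otimes\kappa)^r$ is a $G_F^\NN$-equivariant homomorphism. By irreducibility and Step 1, its image spans $(W\otimes\kappa)^r$.

Choose a finite set $\Sigma_n\supset S\cup\fn_n$ and cochains $z_{ii',n}$ on $G_{\Sigma_n}$ with $dz_{ii',n}=Ja_{i,n}\cup a_{i',n}$, as in (\ref{def z}). Let $z_{ii'}$ be their limit. If $h=[\tau,\tau']$ with $\tau,\tau'\in G_L^\NN$, then the relation $\tau\tau'=h\tau'\tau$ gives
\[z_{ii'}(h)=\langle Ja_i(\tau'),a_{i'}(\tau)\rangle-\langle Ja_i(\tau),a_{i'}(\tau')\rangle .\]
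The form $\langle J\cdot,\cdot\rangle$ is symmetric and non-zero. So the right hand side defines a bilinear map on $(W\otimes\kappa)^r$ whose values span the space ${\rm Alt}_r(\kappa)$ of alternating matrices. We can therefore choose commutators $h_1,\ldots,h_m$ for which the matrices $(z_{ii'}(h_j))_{i,i'}$ span ${\rm Alt}_r(\kappa)$. We set $h_0:=1$.

\emph{Step 3: the primes.} Fix $n$. We choose $q_{j,n}$ and $\chi_{j,n}$ by induction on $j$. Let $\Sigma$ consist of $\Sigma_n$ and the primes already chosen. Let $V$ be the group of elements of $K^\times$ whose valuations outside $\Sigma$ are divisible by $p^n$.

Take a finite Galois extension of $F$ that contains $K(\mu_{p^n},V^{1/p^n})$, and through which the action on $W_{B/\fm^n}$, the cochains $a_{i,n}$ and $z_{ii',n}$, and the earlier characters all factor. By Chebotarev's theorem there is a prime $q=q_{j,n}\notin\Sigma$ whose Frobenius in this extension is $h_{j,n}g_n$.

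The element $h_{j,n}g_n$ fixes $K(\mu_{p^n},V^{1/p^n})$. So $q\in\cP$, and every element of $V$ is a $p^n$-th power locally at the chosen prime $\mathfrak Q$ of $K$ above $q$. By class field theory there is a character $\chi:G_K\to\ZZ/p^n$ that is surjective on inertia at $\mathfrak Q$, unramified elsewhere, and locally trivial above $\Sigma$. We let $\chi_{j,n}$ be the difference of $\chi$ and its conjugate under $\Gal(K/F)$.

The earlier characters vanish on commutators and on $\iota_{\ell_n}$, and hence on $h_{j,n}g_n$. So each $\chi_{j,n}$ is locally trivial at $\Sigma_n$ and at every $q_{j',n}$ with $j'\neq j$.

We define $\cD'$ by the formula in (i). The element $h_{j,n}g_n$ fixes $\mu_{p^n}$ and acts on $W_{B/\fm^n}$ as $u_n^J$. This gives (ii).

\emph{Step 4: genericity.} We have $a_{i,n}(h_{j,n}g_n)=a_{i,n}(g_n)$, and this element is divisible by $u_n-1$. By (\ref{scalar}) it equals $(g_n-1)t_{i,n}$ for some $t_{i,n}$ independent of $j$. We use $t_{i,n}$ at every new prime to extend $\ba_{i,n}$ to the new Selmer complex. In the limit we get vectors $\alpha'_1,\ldots,\alpha_r'$ in the kernel of $M_{\cD'}$ over the residue field $\kappa$ of $\fp'$.

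These vectors are independent by Step 1. By (ii), the limits of the morphisms (\ref{roof}) at the new primes are quasi-isomorphisms at $\fp$. So the kernel has dimension $r$, and the $\alpha'_i$ form a basis of it.

Since $a_{i,n}(h_{j,n})=0$, we have $z_{ii',n}(h_{j,n}g_n)=z_{ii',n}(h_{j,n})+z_{ii',n}(g_n)$. Lemma \ref{bockstein} now gives, in $\kappa$,
\[(\alpha_{i'}')^{\rm t}\,\frac{\partial M_{\cD'}}{\partial x_j}\,\alpha_i'=\nu_j\big(z_{ii'}(h_j)+D_{ii'}\big),\]
where $\nu_j\in\ZZ_p^\times$ and $D_{ii'}$ does not depend on $j$. As $z_{ii'}(h_0)=0$, these $m+1$ matrices span ${\rm Alt}_r(\kappa)$.

Over $B'_{\fp'}$, write $M_{\cD'}$ as the orthogonal sum of an invertible matrix and a matrix $M_1$ of size $r$ with entries in the maximal ideal. We may take the basis for $M_1$ to lift the $\alpha'_i$. Then the displayed matrices are, up to sign, the derivatives $\partial M_1/\partial x_j$ modulo $\fp'$. So the entries of $M_1$ above the diagonal form part of a regular system of parameters of $A[[x_0,\ldots,x_m]]_{(x_0,\ldots,x_m)}$. This ring is the closed fibre of the flat map $B_\fp\to B'_{\fp'}$, and Lemma \ref{pf generic} gives (iii).
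\end{proof}

\begin{corollary}\label{local rigidity}
If $\fp$ is good for $\cD$, then $c_\cD\in B_\fp\cdot b_\cD$ for every Euler system $c$.
\end{corollary}

\begin{proof}
By Proposition \ref{key}(iii) and Lemma \ref{local lemma}, we have $c_{\cD'}=y\,b_{\cD'}$ for some $y\in B'_{\fp'}$. On setting all $x_j$ to zero, $c_{\cD'}$ and $b_{\cD'}$ become $E\,c_\cD$ and $E\,b_\cD$, where $E=\prod_jE_{q_j}$. By Proposition \ref{key}(ii), $E$ is a unit of $B_\fp$.
\end{proof}

\section{The module of anticyclotomic Euler systems}

\subsection{A limit datum above a finite layer}
Fix $\fn\in\cN$ and let $h$ be the class number of $K$. For $\ell\in\fn$ let $\beta_\ell\in K^\times$ be the quotient of a generator of $\lambda^h$ by its conjugate, where $\lambda$ is the chosen prime above $\ell$.

We modify the element $\gamma$ of Hypothesis \ref{hyp global}(ii). Multiplying it by inertia elements at primes in $\fn$ does not change its action on $W$, on $\mu_{p^\infty}$ or on $p$-power roots of units. In this way we first arrange that $\gamma$ fixes $K[\fn]$. We then multiply by $\iota_\ell^{\#\cG_\fn}$ where necessary, so that $\gamma$ moves some $p$-power root of each $\beta_\ell$.

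For each $n$ choose distinct primes $r_{1,n},r_{2,n}\in\cP\setminus\fn$ whose Frobenius elements agree with $\gamma$ on $W/\fm_R^nW$, on $K[\fn]$, and on the $p^n$-th roots of all units and all $\beta_\ell$. Let $\log_i$ be a surjection onto $\ZZ/p^n$ from the multiplicative group of the residue field at the chosen prime of $K$ above $r_{i,n}$. It kills the units of $K$. So we obtain a character $\xi_{i,n}$ of $\cG_{\{r_{i,n}\}}$ by setting
\[\xi_{i,n}(\mathfrak a):=\log_i(\alpha/\overline\alpha),\qquad\text{where }\mathfrak a^h=(\alpha)\]
and $\overline\alpha$ is the conjugate of $\alpha$. The image of inertia is $h\ZZ/p^n$. By the choice of $\gamma$, we have $\lim\xi_{i,n}({\rm Fr}_\ell)\neq0$ for each $\ell\in\fn$.

Consider the limit datum over $R[\cG_\fn][[t_1,t_2]]$ with sets $\fn\cup\{r_{1,n},r_{2,n}\}$ and maps
\[\tau\mapsto\tau|_{K[\fn]}\cdot(1+t_1)^{\xi_{1,n}(\tau)}(1+t_2)^{\xi_{2,n}(\tau)}.\]
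It has the following properties.
\begin{itemize}
\item The element $\sigma_{r_i}-1$ is a unit multiple of $(1+t_i)^h-1$.
\item Modulo $(\sigma_{r_i}-1,t_{3-i})$, both $E_{r_i}$ and $E'_{r_i}$ are unit multiples of $\delta$. Indeed, $\xi_{i,n}$ modulo the image of inertia factors through $\cG_\emptyset$, where $\gamma$ is trivial.
\item For $\ell\in\fn$ the image of $E_\ell E'_\ell$ in $k[[t_1,t_2]]$ is non-zero, since the image of $\psi({\rm Fr}_\ell)$ is a non-constant power series.
\end{itemize}
So the kernel of the map to $k[[t_1,t_2]]$ is a good prime. We apply Proposition \ref{key} to it and call the result $\cD$. The ring of $\cD$ is
\[B=R[\cG_\fn][[t_1,t_2,x_0,\ldots,x_m]].\]
For $\fd\subset\fn$, omitting the primes in $\fn\setminus\fd$ gives a limit datum $\cD_\fd$ over the quotient $B_\fd:=R[\cG_\fd][[t,x]]$.

Let $\fq$ denote the kernel of $B_\fd\to k[[t,x]]$, for any $\fd$. Elements outside $\fq$ are non-zero-divisors \cite[Theorem 22.5]{Ma}. The prime $\fq$ is good for $\cD$, and $M_\cD$ has corank at most one over its residue field.

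\begin{lemma}\label{height one}
A prime $\fp$ of $B_\fd$ of height at most one is good for $\cD_\fd$, unless $p\notin\fp$ and $\sigma_\ell-1\in\fp$ for some $\ell\in\fd$.
\end{lemma}

\begin{proof}
The prime $\fp$ contains no regular sequence of length two. The elements $(1+t_i)^{hw}-1$ form such a sequence, so (G2) holds.

The elements $x_0,\ldots,x_m,t_{3-i},\sigma_{r_i}-1,E_{r_i}E'_{r_i}$ form a regular sequence, since $\delta$ is a non-zero-divisor. So do $x_0,\ldots,x_m,E_{q_j}E'_{q_j}$, by Proposition \ref{key}(ii), and $\sigma_{q_j}-1$ is a unit multiple of $x_j$. Regular sequences in a noetherian local ring can be permuted. So (G1) holds at the primes $r_i$ and $q_j$.

Finally, if $p\in\fp$ then $\fp$ is minimal over $p$, and so is extended from $R[\cG_\fd]$. Then $\fp\subset\fq$, and $E_\ell E_\ell'\notin\fp$ for all $\ell\in\fd$.
\end{proof}

\begin{lemma}\label{descent}
Let $c$ be an Euler system, and suppose that $c_\cD=y\,b_\cD$ for some $y\in B$ with constant term $y_0\in R[\cG_\fn]$. Then $c_\fd=y_0b_\fd$ for all $\fd\subset\fn$.
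\end{lemma}

\begin{proof}
We pass successively to the quotients $B_\fd$, $R[\cG_\fd][[t]]$ and $R[\cG_\fd]$. At these three steps the norm relations multiply both sides, up to a unit, by $\prod_{\ell\in\fn\setminus\fd}E_\ell$, by a power of $u-1$, and by $\delta^2$. Each factor is a non-zero-divisor of the relevant quotient $N$, so it can be cancelled in $H_\cD(N)$. At the end we find that $c_\fd-y_0b_\fd$ vanishes modulo every power of the maximal ideal.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Let $c$ be an Euler system, and keep $\fn$ and $\cD$ as above.

\subsubsection{The even case} Here $M_\cD$ is invertible over $B_\fq$. By Lemma \ref{local lemma}, $H_\cD(B)$ vanishes at $\fq$. Since $B\to B_\fq$ is injective, we get $c_\cD=0$. Lemma \ref{descent} then gives $c_\fn=0$, and this proves (i).

\subsubsection{The odd case} Here $\pf(M_\cD)$ is non-zero modulo $\fq$. So is $b_\cD$, by Lemma \ref{local lemma}, and so is every $b_{\cD_\fd}$, by the norm relations. In particular each $b_{\cD_\fd}$ has zero annihilator.

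We show by induction on $\#\fd$ that $c_{\cD_\fd}\in B_\fd\, b_{\cD_\fd}$. We first check this at each prime $\fp$ of height at most one. If $\fp$ is good, it is Corollary \ref{local rigidity}. Otherwise Lemma \ref{height one} gives $p\notin\fp$ and $\sigma_\ell-1\in\fp$ for some $\ell\in\fd$. As $\sigma_\ell$ has finite $p$-power order, it equals $1$ in $(B_\fd)_\fp$. So this ring is a localization of $B_{\fd'}$, where $\fd'=\fd\setminus\{\ell\}$. There $c_{\cD_\fd}$ and $b_{\cD_\fd}$ become $E_\ell\, c_{\cD_{\fd'}}$ and $E_\ell\, b_{\cD_{\fd'}}$, and the induction hypothesis applies.

Consider now the ideal of elements $y$ with $y\,c_{\cD_\fd}\in B_\fd\, b_{\cD_\fd}$. It lies in no prime of height at most one. If it were proper, it would contain a regular sequence $y_1,y_2$, since $B_\fd$ is Cohen--Macaulay. Write $y_ic_{\cD_\fd}=z_ib_{\cD_\fd}$. Then $y_2z_1=y_1z_2$, so $y_1$ divides $z_1$ and $c_{\cD_\fd}=(z_1/y_1)b_{\cD_\fd}$. This completes the induction.

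By Lemma \ref{descent}, the closed subset
\[\{x\in\Lambda\mid c_\fd=x\,b_\fd\text{ for all }\fd\subset\fn\}\]
of $\Lambda$ is non-empty for every $\fn$. By compactness, $c\in\Lambda b$.

If $x\in\Lambda$ kills $b$, then $\lim\pi_n(x)$ kills $b_\cD$ and so is zero. Its constant term is the image of $x$ in $R[\cG_\fn]$. Since $\fn$ is arbitrary, $x=0$. Thus $b$ is a basis of $\ES(T)$.

Finally let $M$ be the image of $M_\emptyset$ over $R$. For every finite $R$-module $N$, the group $H_\emptyset(N)$ is the kernel of $M$ acting on vectors with entries in $N$. Hence $X(T)$ is the cokernel of $M$, and $I(b)$ is generated by the entries of $\pf(M)$. The identity $\adj(M)=\pf(M)\pf(M)^{\rm t}$ gives $I(b)^2={\rm Fitt}^1_R(X(T))$. This proves (ii).

\subsubsection{Higher rank} Let $R$ be Gorenstein and let $P^1\to P^2$ be the minimal model of $C^+_\fn$. By \cite[Proposition 2.1(1)]{SK},
\[{\bigcap}^rH_\fn(R[\cG_\fn])=\ker\Big({\bigwedge}^rP^1\to P^2\otimes{\bigwedge}^{r-1}P^1\Big).\]
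So a system $c$ of rank $r$ has a limit $c_\cD$ in the corresponding kernel for $C_\cD^+$. Over $B_\fq$, the complex $C_\cD^+$ is the sum of an acyclic complex and one whose first term has rank at most one. Hence $c_\cD=0$ if $r\geq2$.

The maps on first terms of minimal models that are induced by enlarging $\fn$ are injective over $k$, and so are split injective. The proof of Lemma \ref{descent} therefore applies in the exterior powers, and gives $c_\fn=0$. This proves (iii).\qed

\subsection{The proofs of Corollaries \ref{cor IMC} and \ref{cor more}}

\begin{proof}[Proof of Corollary \ref{cor IMC}]
Write $c=xb$, and let $x_0\in R$ be the augmentation of $x$. Then $c_K=x_0\pf(M)$, so $\pf(M)\neq0$ and $M$ has corank one. At a height one prime of $R$, the length of $\Sel(T)/R\pf(M)$ is the valuation of $I(b)$, and the length of $X(T)_{\rm tor}$ is the valuation of ${\rm Fitt}^1_R(X(T))$. Hence
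\[\ch_R(\Sel(T)/Rc_K)^2=x_0^2\,\ch_R(X(T)_{\rm tor}).\]
As $\Lambda$ is local, $x_0$ is a unit if and only if $x$ is.

For the last assertion we must check Hypothesis \ref{hyp global}(ii) and (iii). If $g\in G_K$ has non-trivial image in $\Gamma$, then $g-1$ is injective on $T$ and on $T^c$. The elements $\beta_\ell$ are not roots of unity, and the minus part of the unit group of a CM field is finite. So by class field theory each ${\rm Fr}_\ell$ has infinite order in $\Gamma$, which gives (iii). For (ii) take $\gamma=g^\natural$, where $g$ is a pro-$p$ element that fixes $K[\emptyset](\mu_{p^\infty})$ and has non-trivial image in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor more}]
We may assume the parity is odd. The image of a basic system for $T$ is a basic system for $T\otimes_RR'$, so (i) follows from Theorem \ref{main}(ii).

In (ii) the rank $e$ is odd. By (\ref{roof}), the kernel of $M_\fn$ modulo $I_\fn$ has rank $e$, and it is a direct summand. So in a suitable basis $e$ rows of $M_\fn$ have all their entries in $I_\fn$. Each monomial in each entry of $\pf(M_\fn)$ has at least $(e-1)/2$ factors from these rows. This proves the claim for $b$, and hence for $c$.
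\end{proof}

\appendix
\section{The basic theory of skew complexes}\label{appendix}

\subsection{Pfaffian classes}
Let $B$ be a noetherian local ring in which $2$ is invertible, and let $M$ be an alternating matrix over $B$. If $M$ has odd size, let $\pf(M)$ be the vector whose $i$-th entry is $(-1)^{i+1}$ times the Pfaffian of $M$ with its $i$-th row and column removed. One has the classical identities
\[M\pf(M)=0,\qquad\adj(M)=\pf(M)\pf(M)^{\rm t},\qquad\pf(g^{\rm t}Mg)=\adj(g)\pf(M).\]
If $M$ has even size, we set $\pf(M):=0$.

After a change of basis, $M$ is an orthogonal sum $M_0\perp M_1$, where $M_0$ is invertible of even size and $\overline M_1=0$. Then $\pf(M)=\Pf(M_0)\pf(M_1)$.

A \emph{skew complex} is a complex $P=(P^1\xrightarrow{d}P^2)$ of finite free modules, together with a skew-symmetric morphism $P\otimes P\to B[-3]$ in the derived category that gives a perfect pairing on the cohomology of $\overline P$. By antisymmetrizing, we can represent the morphism by a \emph{form}. By this we mean a bilinear map $\varphi:P^1\times P^2\to B$ for which $\varphi(x,dy)$ is alternating. Two forms represent the same morphism exactly when they differ by $(x,u)\mapsto h(dx,u)$ with $h$ alternating.

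If $P$ is minimal, then every form representing the pairing is perfect. Given a perfect form and a basis $(e_i)$ of $P^1$, the matrix $M=(\varphi(e_i,de_j))$ represents $d$. We then set $\pf(P):=\pf(M)\in H^1(P)$, and we call the parity of the size of $M$ the \emph{parity} of $P$.

\begin{lemma}\label{pf invariant}
The parity of $P$, and the class $\pf(P)$ up to a unit, depend only on $P$ and its pairing in the derived category.
\end{lemma}

\begin{proof}
Splitting off $M_0$ reduces us to minimal complexes, and an isomorphism of these in the derived category is represented by an isomorphism of complexes. It remains to compare two perfect forms on the same complex of odd rank. They give matrices $M$ and $M'=(1-Mh)M$, with $h$ alternating and $1-Mh$ invertible.

Suppose first that the entries of $M$ and $h$ are indeterminates over $\ZZ$. Then $M$ and $M'$ have the same kernel, and the entries of $\pf(M)$ are coprime. So $\pf(M')=f\pf(M)$ for a polynomial $f$. Since $\pf(M)^{\rm t}(1-Mh)=\pf(M)^{\rm t}$, taking adjugates gives $f^2=\det(1-Mh)$. Specializing to $B$, we see that $f$ is a unit.
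\end{proof}

\begin{lemma}\label{pf euler}
Let $P\leftarrow P_-\to P'$ be morphisms, where $P$ and $P'$ are skew complexes whose pairings have the same pull-back to $P_-$. Let $Y$ be the fibre of the first morphism and $Y'$ the cone of the second. Assume that
\begin{itemize}
\item[(i)] $Y$ and $Y'$ are represented by square matrices, in degrees one and two, whose determinants are unit multiples of the same non-zero-divisor $E$;
\item[(ii)] the pairing on $P'$ induces a perfect pairing of $H^1(\overline Y)$ with $H^2(\overline Y{}')$.
\end{itemize}
Then $P$ and $P'$ have the same parity, and some element of $H^1(P_-)$ maps to $\pf(P')$ and to a unit multiple of $E\pf(P)$.
\end{lemma}

\begin{proof}
Take $P$, $Y$ and $Y'$ to be minimal, and write $\Phi$ and $\Phi'$ for the differentials of $Y$ and $Y'$. We can represent $P_-$ termwise as $Y\oplus P$ and $P'$ as $Y\oplus P\oplus Y'$, with subcomplexes $Y\subset P_-\subset P'$.

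Choose forms $\varphi$ on $P$ and $\varphi'$ on $P'$. Their pull-backs to $P_-$ differ by $h(dx,u)$ for an alternating $h$. We extend $h$ by zero and modify $\varphi'$, so that the pull-backs are equal. The matrices of $\varphi'$ and of $\varphi'(x,dy)$ then have the shapes
\[\begin{pmatrix}0&0&U\\0&\varphi&*\\U'&*&*\end{pmatrix}\qquad\text{and}\qquad M'=\begin{pmatrix}0&0&U\Phi'\\0&M&*\\U'\Phi&*&*\end{pmatrix}.\]

By (ii) the matrix $U$ is invertible. Since $M'$ is alternating, $U'\Phi=-(U\Phi')^{\rm t}$, and so (i) shows that $U'$ is invertible too. Thus $\varphi'$ is perfect, and the parities agree. The entries of $\pf(M')$ in the third block vanish, and those in the second block form the vector $\pm\det(U\Phi')\pf(M)$. So $\pf(M')$ is the required element.
\end{proof}

\subsection{Generic alternating matrices}
The next lemma is a form of a theorem of Buchsbaum and Eisenbud \cite{BE}.

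\begin{lemma}\label{pf generic}
Let $B\to B'$ be a flat local map of noetherian local rings whose closed fibre $B''$ is regular. Let $M=M_0\perp M_1$ be an alternating matrix over $B'$ with $M_0$ invertible. Suppose that the entries of $M_1$ above the diagonal form part of a regular system of parameters of $B''$. Then $\ker M=B'\pf(M)$, and $M$ has corank at most one over the fraction field of $B''$.
\end{lemma}

\begin{proof}
We may assume that $M=M_1$ and that its size is at least two. The ring $B''$ is flat over the polynomial ring in the entries of $M$ with coefficients in the residue field of $B$. Moreover, elements of the maximal ideal of $B'$ that form a regular sequence in $B''$ also form one in $B'$ \cite[Corollary to Theorem 22.5]{Ma}.

If the size is even, it follows that $\Pf(M)$ is non-zero in $B''$ and is a non-zero-divisor in $B'$. This gives both claims.

If the size is odd, let $f_1$ and $f_2$ be the first two entries of $\pf(M)$. They are coprime polynomials, so they form a regular sequence in $B''$ and in $B'$. After inverting $f_1$, the kernel of $M$ is generated by $\pf(M)$. So every $c\in\ker M$ satisfies $f_1c=c_1\pf(M)$. In particular $f_1c_2=c_1f_2$. Hence $f_1$ divides $c_1$, and $c=(c_1/f_1)\pf(M)$.
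\end{proof}

\end{document}
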